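\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\mult}{mult}

\title[A short proof of the criterion for redundant points]
{A short proof of the Hwang--Park criterion for redundant points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hwang and Park determined when the minimal resolution of a rational surface
with nef anticanonical divisor admits a redundant blow-up. Their proof goes
through the classification of log terminal surface singularities. We obtain
the same result directly from the adjunction formula, with no classification
and no continued fractions. We also show that the least Picard number of a big
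anticanonical rational surface which is not the minimal resolution of a del
Pezzo surface is five.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is algebraically closed, and its characteristic is arbitrary.
Let $X$ be a smooth projective surface with $-K_X$ pseudo-effective, and write
$-K_X=P_X+N_X$ for the Zariski decomposition. Following Sakai \cite{Sak84} and
Hwang--Park \cite{HP15}, we say that a point $p\in X$, and the blow-up at $p$,
are \emph{redundant} when $\mult_pN_X\geq1$. The notion comes from the study of
\emph{big anticanonical rational surfaces}, the smooth projective rational
surfaces with $-K_X$ big. By a theorem of Sakai (Theorem \ref{sakai} below),
each of them is reached by redundant blow-ups from the minimal resolution of a
del Pezzo surface, that is, of a normal projective surface whose anticanonical
divisor is $\Q$-Cartier and ample.

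Hwang and Park described these blow-ups by means of the singularities of the
underlying normal surface. Their first result locates the centers.

\begin{theorem}[{cf.\ \cite[Theorem 1.1]{HP15}}]\label{location}
Let $S$ be the minimal resolution of a normal projective surface $\bar S$ with
$-K_{\bar S}$ nef, and let $X$ range over the surfaces reached from $S$ by
finitely many redundant blow-ups.
\begin{enumerate}
\item There are finitely many such $X$ exactly when $\bar S$ is log terminal.
\item If $\bar S$ is log terminal, each redundant point of $X$ is common to
two exceptional curves of $X\to\bar S$.
\item Otherwise, some exceptional curve of $X\to\bar S$ consists entirely of
redundant points.
\end{enumerate}
\end{theorem}

The main theorem, whose proof takes up the largest part of their paper, decides
whether there is any center at all. We write $[n_1,\ldots,n_l]$ for a chain of
smooth rational curves with self-intersection numbers $-n_1,\ldots,-n_l$.

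\begin{theorem}[{cf.\ \cite[Theorem 1.2]{HP15}}]\label{main}
With $S$ and $\bar S$ as above, $S$ is free of redundant points if and only if
each singular point of $\bar S$ is either canonical, or log terminal with one
of the dual graphs
\[
[\underbrace{2,\ldots,2}_{\alpha},3]\ \ (\alpha\geq1),\qquad [2,2,3,2],\qquad
[2,3,2],\qquad [2,4],\qquad [n]\ \ (n\geq3).
\]
\end{theorem}

The proof in \cite{HP15} starts from the list of log terminal dual graphs due
to Brieskorn \cite{Bri68} and Alexeev \cite{Ale92}. It treats chains by
Hirzebruch--Jung continued fractions, dihedral graphs by discrepancy formulas,
and the remaining fifteen families by a table. Both theorems are stated there
for rational $\bar S$. Kim and Lee \cite[Theorem 1.4]{KL26}, working in
characteristic zero, recently observed that the same proof of Theorem
\ref{main} applies without this assumption.

Our purpose is to replace that case analysis by two short lemmas. In the absence
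of redundant points, the coefficients of $N_S$ must decrease strictly as one
moves away from a curve of self-intersection at most $-3$. This leaves no room
for a second such curve or for later branching, so the dual graph is a star
whose arms consist of $(-2)$-curves (Lemma \ref{star}). On a star, the condition
becomes a single inequality (Lemma \ref{ineq}), whose solutions give the list.

Using adjunction to propagate inequalities along a dual graph is a standard
technique; see \cite[Section 4.1]{KM98}, and the convexity and fork estimates
in \cite[Section 3]{HL20}. Our contribution is to combine it with the bound
$\mult_pN_S<1$ so as to determine the graph directly. A related but different
list, of the log terminal singularities with all coefficients below $3/5$, is
given in \cite[Proposition 10.1]{KMc99}.

Hwang and Park also answered a question of Testa, V\'arilly-Alvarado and
Velasco \cite[Remark 3]{TVV11}, by constructing surfaces as in the next theorem
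for all $\rho\geq10$ (\cite[Theorem 1.4]{HP15}). A smaller example gives the
exact range.

\begin{theorem}\label{picard}
A big anticanonical rational surface of Picard number $\rho$ that is not the
minimal resolution of any del Pezzo surface with rational singularities exists
if and only if $\rho\geq5$.
\end{theorem}

Section \ref{setupsec} fixes notation and records the adjunction identity.
Theorem \ref{location} is proved in Section \ref{locsec}, by a condensed form of
the original argument. Section \ref{mainsec} contains the new proof of Theorem
\ref{main} and depends only on Section \ref{setupsec}. Theorem \ref{picard} is
proved in Section \ref{exsec}.

\section{Setup and notation}\label{setupsec}

The material of this section is standard, and we include the proofs. We use
freely that the exceptional curves of a resolution of a normal surface have a
negative definite intersection matrix (\cite[Lemma 3.40]{KM98}), and that the
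fibers of the resolution are connected. Recall also that the Zariski
decomposition of a pseudo-effective divisor is its unique expression as a sum
$P+N$ of $\Q$-divisors with $P$ nef, $N$ effective with negative definite or
empty support, and $P.N=0$.

Let $g\colon S\to\bar S$ be the minimal resolution of a normal projective
surface. Denote its exceptional curves by $E_i$ and put $n_i=-E_i^2>0$.
Minimality says that $K_S.E_i\geq0$. There is a unique $\Q$-divisor
$N=\sum a_iE_i$ with
\[
(K_S+N).E_i=0\quad\text{for all }i,
\]
and $P:=-(K_S+N)$ is the pull-back of $-K_{\bar S}$. We always assume that
$-K_{\bar S}$ is nef, which means that $P$ is nef.

\begin{definition}
A singular point $s\in\bar S$ is \emph{canonical} (resp.\ \emph{log terminal})
when every $E_i$ over $s$ has $a_i=0$ (resp.\ $a_i<1$). The surface $\bar S$ is
\emph{log terminal} when all its singular points are.
\end{definition}

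\begin{lemma}[{cf.\ \cite[Corollary 6.7]{Sak84}}]\label{zariski}
We have $N_S=N$; in particular, all $a_i\geq0$. If $X$ is reached from $S$ by
redundant blow-ups, then $P_X$ is the pull-back of $P$, and $N_X$ is exceptional
over $\bar S$. For a further redundant blow-up $f\colon X'\to X$ at $p$, with
exceptional curve $E$,
\begin{equation}\label{blowup}
N_{X'}=f^{-1}_*N_X+(\mult_pN_X-1)E.
\end{equation}
\end{lemma}

\begin{proof}
Write $N=A-B$ with $A,B$ effective and without common components. Then
$B^2=A.B+K_S.B\geq0$, so $B=0$. Hence $P+N$ is the Zariski decomposition of
$-K_S$. Now argue by induction. We have $-K_{X'}=f^*P_X+(f^*N_X-E)$. The first
summand is nef and orthogonal to all exceptional curves of $X'\to\bar S$. The
second is the right side of \eqref{blowup}, so it is effective and exceptional
over $\bar S$. This is therefore the Zariski decomposition.
\end{proof}

\begin{lemma}\label{adjunction}
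Over a log terminal singular point $s$, the $E_i$ are smooth rational curves
with $n_i\geq2$. They form a simple normal crossing divisor whose dual graph is
a tree, and
\begin{equation}\label{key}
2a_i=(n_i-2)(1-a_i)+\sum_{j\neq i}a_j\,(E_i.E_j).
\end{equation}
\end{lemma}

\begin{proof}
By adjunction,
\[
2-2p_a(E_i)=(N-E_i).E_i=n_i(1-a_i)+\sum_{j\neq i}a_j\,(E_i.E_j)>0.
\]
Thus $p_a(E_i)=0$, which gives $E_i\cong\mathbb{P}^1$, the identity
\eqref{key}, and $n_i-2=K_S.E_i\geq0$.

If the fiber is not a simple normal crossing tree, it contains two curves with
intersection number at least $2$, or three curves through one point, or a
cycle. The sum $Z$ of these curves satisfies $(Z-E_i).E_i\geq2$ for each
component $E_i$ of $Z$. Adding \eqref{key} over these components yields
$\sum(n_i-2)(1-a_i)\leq0$, so they all have $n_i=2$. Then $Z^2\geq0$, contrary
to negative definiteness.
\end{proof}

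\section{Locating redundant points}\label{locsec}

Here we follow the coefficients of $N_X$ under blow-ups and deduce Theorem
\ref{location}. The idea is that of \cite[Section 3]{HP15}; compare the
construction of maximal resolutions in \cite[Lemma 3.13]{KSB88}. By a
\emph{node} of $X$ we mean a point common to two exceptional curves of
$X\to\bar S$. Its \emph{multiplicity} is that of $N_X$.

\begin{lemma}\label{nodes}
Suppose that all $a_i\leq1-\varepsilon$ for some $\varepsilon>0$, and let $X$ be
reached from $S$ by redundant blow-ups. Then every redundant point of $X$ is a
node. Blowing it up replaces it by two nodes, each of multiplicity smaller by at
least $\varepsilon$.
\end{lemma}

\begin{proof}
We show inductively that the exceptional divisor of $X\to\bar S$ has simple
normal crossings and that the coefficients of $N_X$ are at most
$1-\varepsilon$. For $X=S$, use Lemma \ref{adjunction}. If this holds for $X$,
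a redundant point must be a node, with coefficients $a,a'$ say, and multiplicity
$m=a+a'$. Its blow-up preserves simple normal crossings, and by \eqref{blowup}
the new curve has coefficient $m-1<a$. This completes the induction. The two new
nodes have multiplicities $m-(1-a)$ and $m-(1-a')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{location}]
If $\bar S$ is log terminal, Lemma \ref{nodes} applies and gives (2). In any
sequence of redundant blow-ups, the centers over a given node of $S$ form a
binary tree. Its depth is less than $1/\varepsilon$, since multiplicities start
below $2$, drop by at least $\varepsilon$ at each level, and remain at least
$1$. So the sequences have bounded length. Each step offers finitely many
choices, and hence there are finitely many $X$.

Otherwise some $a_i\geq1$. By \eqref{blowup}, the strict transform of $E_i$ has
coefficient $a_i$ in every $N_X$, so all its points are redundant. This gives
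(3). It also shows that the Picard numbers of the surfaces $X$ are unbounded,
which finishes (1).
\end{proof}

\section{Absence of redundant points}\label{mainsec}

We turn to Theorem \ref{main}. Fix a singular point $s\in\bar S$ that is log
terminal but not canonical, and consider only the curves $E_i$ over $s$. By
Lemma \ref{adjunction}, there is no redundant point over $s$ exactly when
\begin{equation}\label{nored}
a_i+a_j<1\quad\text{for all adjacent curves }E_i,E_j.
\end{equation}
In \eqref{key}, the last sum adds the coefficients of the neighbors of $E_i$,
and every term on the right is nonnegative.

\subsection{Reduction to stars}

We call the dual graph a \emph{star} if it consists of a central curve $E_0$
with $n_0\geq3$ and $r\geq0$ disjoint chains of $(-2)$-curves, the \emph{arms},
each attached to $E_0$ at one end.

\begin{lemma}\label{star}
If \eqref{nored} holds, the dual graph of $s$ is a star.
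\end{lemma}

\begin{proof}
For adjacent curves $E_i$ and $E_j$, we make two observations.

\smallskip
(a) \emph{If $n_i\geq3$, then $a_i>a_j$.}
Indeed, \eqref{key} and \eqref{nored} give
\[
2a_i\geq(1-a_i)+a_j>2a_j.
\]

(b) \emph{If $a_i>a_j$, then $n_j=2$, and $E_j$ has at most one further neighbor
$E_k$, which satisfies $a_j>a_k$.}
Indeed, $n_j=2$ by (a). By \eqref{key} at $E_j$, the coefficients of the further
neighbors add up to $2a_j-a_i<a_j$. By \eqref{key} at such a neighbor, its
coefficient is at least $a_j/2$, so there cannot be two of them.

\smallskip
Some curve $E_0$ has $n_0\geq3$, for otherwise all $K_S.E_i=0$ and $s$ would be
canonical. Apply (a) to $E_0$ and any of its neighbors, and then apply (b)
repeatedly. This shows that each branch of the tree at $E_0$ is an arm.
\end{proof}

\subsection{The inequality for stars}

Suppose now that the dual graph is a star with $r\geq1$ arms, of lengths
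$l_1\geq\cdots\geq l_r\geq1$. Put $n=n_0$ and
\[
t_k=\frac{l_k}{l_k+1}\in\Big\{\frac12,\frac23,\frac34,\ldots\Big\}.
\]

\begin{lemma}\label{ineq}
Condition \eqref{nored} is equivalent to
\begin{equation}\label{starineq}
(n-1)t_1+t_2+\cdots+t_r<2.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{key}, the coefficients on the $k$-th arm, read from its free end, are
$c,2c,\ldots,l_kc$ for some $c\geq0$, and $a_0=(l_k+1)c$. So the neighbor of
$E_0$ on this arm has coefficient $t_ka_0$, and the largest sum in
\eqref{nored} is $(1+t_1)a_0$. At $E_0$, the identity \eqref{key} reads
\[
(n-t_1-\cdots-t_r)\,a_0=n-2.
\]
Both factors on the left are positive, since $a_0\geq0$ and $n\geq3$. Hence
$(1+t_1)a_0<1$ is equivalent to $(n-2)(1+t_1)<n-t_1-\cdots-t_r$, which is
\eqref{starineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Redundant points lie on the support of $N$, so we may treat one singular point
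$s$ at a time. If $s$ is canonical, there are none over $s$. If $s$ is not log
terminal, any point of a curve with $a_i\geq1$ is redundant. In the remaining
case, Lemmas \ref{star} and \ref{ineq} show that there are none over $s$ if and
only if the dual graph is a star that has no arms or satisfies
\eqref{starineq}.

The stars without arms are the graphs $[n]$ with $n\geq3$. If $r\geq1$, then
\eqref{starineq} forces $n+r\leq5$, because every $t_k\geq1/2$. This leaves
three cases.
\begin{itemize}
\item $(n,r)=(3,1)$. The inequality $2t_1<2$ always holds. We get
$[2,\ldots,2,3]$.
\item $(n,r)=(4,1)$. The inequality $3t_1<2$ means $l_1=1$. We get $[2,4]$.
\item $(n,r)=(3,2)$. The inequality $2t_1+t_2<2$ forces $t_1<3/4$ and
$t_2<2/3$. Thus $(l_1,l_2)=(1,1)$ or $(2,1)$, and both pairs satisfy it. We get
$[2,3,2]$ and $[2,2,3,2]$.\qedhere
\end{itemize}
\end{proof}

\section{Examples of small Picard number}\label{exsec}

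It remains to prove Theorem \ref{picard}. The following result is needed only
for the lower bound on $\rho$.

\begin{theorem}[{\cite[Propositions 4.1, 4.2 and Theorem 4.3]{Sak84}}]
\label{sakai}
Every big anticanonical rational surface is obtained, by a possibly empty
sequence of redundant blow-ups, from the minimal resolution of a del Pezzo
surface with rational singularities.
\end{theorem}

As in \cite[Section 5.2]{HP15}, we blow up the common point of two sufficiently
negative curves. We start from a Hirzebruch surface instead of the plane. The
resulting surfaces belong to a family whose anticanonical divisors are shown to
be big in \cite{TVV11}.

\begin{example}\label{example}
Let $\bar\sigma$ be the negative section of $\F_5$ and let $\bar F$ be a fiber.
For $m\geq2$, let $\pi\colon X\to\F_5$ be the blow-up of $\bar\sigma\cap\bar F$
and of $m$ other points of $\bar F$. Then $X$ has Picard number $m+3$. The strict
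transforms satisfy $\sigma^2=-6$ and $F^2=-(m+1)\leq-3$, and both meet the
$(-1)$-curve $E$ over $\bar\sigma\cap\bar F$. From
$-K_{\F_5}\sim2\bar\sigma+7\bar F$ we get
\[
-K_X\sim\pi^*(\bar\sigma+6\bar F)+\sigma+F+E.
\]
This divisor is big, because $\bar\sigma+6\bar F$ is ample.

Suppose that $X$ is the minimal resolution of a del Pezzo surface, and write
$-K_X=P+N$ as in Section \ref{setupsec}. The $(-1)$-curve $E$ is not contracted,
so $P.E>0$ and $E$ is not a component of $N$. If a smooth rational curve $C$ with
$C^2=-n<0$ has coefficient $a\geq0$ in $N$, then
\[
-na\leq N.C\leq-K_X.C=2-n,
\]
that is, $a\geq1-2/n$. Applying this to $\sigma$ and $F$ gives
$N.E\geq\frac23+\frac13=1$. Hence $P.E=1-N.E\leq0$, a contradiction.
\end{example}

\begin{proof}[Proof of Theorem \ref{picard}]
Example \ref{example} covers every $\rho\geq5$. Suppose that there is such a
surface with $\rho\leq4$. By Theorem \ref{sakai}, it is obtained by at least one
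redundant blow-up from the minimal resolution $S$ of a del Pezzo surface. Then
$S$ is rational of Picard number at most $3$, so it is $\mathbb{P}^2$, a
Hirzebruch surface, or the blow-up of a Hirzebruch surface at one point. On
these surfaces every negative curve is smooth and rational, and at most one has
self-intersection below $-1$. Thus either $N=0$, or $N=(1-2/n)C$ for a single
smooth curve $C$ with $C^2=-n$. In both cases $S$ has no redundant point, a
contradiction.
\end{proof}

\end{document}
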